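\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{float}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{openquestion}{Open Question}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{mid}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{No Efficient Algorithm Beats Random Coloring\\ For Non-Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ valuations with bounded marginals on $m$ items, a random coloring has discrepancy $O(\sqrt{m\log n})$, while topological arguments give a coloring of discrepancy $O(\sqrt{n\log n})$. We prove that these existence results have no efficient counterpart. Our main result is that, for $m$ ranging from $n$ to subexponential in $n$, improving on the random coloring by more than a constant factor requires $2^{n^{1-\eps}}$ value queries. This holds even for monotone submodular valuations that admit a coloring of discrepancy at most $1$. For monotone valuations given by circuits, we show that reaching discrepancy $n^{1/2+\gamma}$ is PPAD-hard for a constant $\gamma>0$. Both bounds extend to consensus halving of indivisible goods.
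\end{abstract}

\section{Introduction}

Spencer's theorem~\cite{Spe85} says that $n$ \emph{additive} valuations with marginals in $[-1,1]$ always admit a split of the items into two bundles that every valuation finds equal up to $O(\sqrt n)$. A random split of $m$ items only guarantees $O(\sqrt{m\log n})$. Spencer's proof gave no efficient way to find the better split, and it took twenty-five years until Bansal~\cite{Ban10} obtained a polynomial-time algorithm.

Dupr\'e la Tour and Fujii~\cite{DF25} recently dropped additivity. They proved that when $k$ is a prime power, any $n$ valuations with bounded marginals admit a partition into $k$ bundles with discrepancy $O(\sqrt{n\log nk})$, whatever the number of items. Hollender, Manurangsi, Meka, and Suksompong~\cite{HMMS26} independently obtained the same bound for every fixed prime $k$. Both proofs rest on theorems of Borsuk--Ulam type and are non-constructive.

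In this work, we show that no analogue of Bansal's algorithm exists in this setting. The question has been raised from two directions.

\paragraph{Consensus Halving:}
For $n$ agents with monotone valuations, the goods can be split in two so that each agent's preference for either side disappears after $O(\sqrt{n\log n})$ goods are removed~\cite{HMMS26} or transferred~\cite{DF25}. For additive valuations, such a split can be computed in polynomial time~\cite{MS22}. Hollender et al.\ ask for a hardness result that would explain why no algorithm is known in general.

\paragraph{Submodular valuations:}
Rocha Avila, Rohwedder, and Wennmann~\cite{ARW26} also ask for constructive bounds. They give an efficient algorithm for sparse coverage functions, and they propose monotone submodular functions as a benchmark for further work.

\begin{openquestion}[\cite{HMMS26,ARW26}]\label{oq}
Can a partition meeting the non-additive discrepancy bound, or a consensus halving up to $O(\sqrt{n\log n})$ goods, be computed efficiently?
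\end{openquestion}

\subsection{Our Contribution}

Our main result is an unconditional lower bound, which matches the guarantee of a random coloring up to a constant factor.

\begin{theorem}\label{thm:query}
For every $k\ge2$ and $0<\eps\le1/10$, there is $c>0$ such that the following holds for all large $n$ and all $n\le m\le 2^{n^\eps}$. There is a distribution over families of $n$ monotone submodular valuations on $m$ items, with marginals in $[0,1]$, such that:
\begin{enumerate}
\item every family admits a $k$-coloring of discrepancy at most $1$;
\item every randomized algorithm making at most $2^{n^{1-7\eps}}$ value queries has probability $o(1)$ of returning a $k$-coloring of discrepancy at most $c\sqrt{m\log n}$.
\end{enumerate}
\end{theorem}

For $m=n$, this shows that efficient algorithms cannot avoid the $\sqrt{\log n}$ factor of the union bound. For larger $m$, it shows that they cannot guarantee any bound polynomial in $n$ and independent of $m$.

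The number of queries is also close to optimal. The coloring of~\cite{DF25} changes color $O(nk)$ times along a fixed order of the items, so for fixed $k$ it can be found with $m^{O(n)}$ queries. When $n^{1.01}\le m\le n^{O(1)}$, the query complexity of their theorem is therefore $2^{n^{1\pm o(1)}}$.

Our second result applies when the algorithm sees a description of the valuations.

\begin{theorem}\label{thm:ppad}
For every prime power $k$, there is $\gamma>0$ such that the following problem is PPAD-hard. Given Boolean circuits computing $n$ monotone valuations with marginals in $[0,1]$, find a $k$-coloring of discrepancy at most $n^{1/2+\gamma}$.
\end{theorem}

Monotonicity and the bound on the marginals are promises here. For large $n$, a solution always exists by~\cite{DF25}.

\paragraph{Consensus Halving:}
Both theorems carry over to fair division, which completes the negative answer to Open Question~\ref{oq}.

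\begin{corollary}\label{cor:halving}
For suitable constants $c=c(\eps)>0$ and $\gamma>0$, finding a consensus halving up to $r$ goods for $n$ agents
\begin{enumerate}
\item requires more than $2^{n^{1-7\eps}}$ queries for $r=c\sqrt{m\log n}$, under the assumptions of Theorem~\ref{thm:query};
\item is PPAD-hard for $r=n^{1/2+\gamma}$ and monotone valuations.
\end{enumerate}
The same holds for a split up to $r$ transfers, and for envy-freeness up to $r$ goods between two groups of $n$ agents.
\end{corollary}

Table~\ref{tab} places these results among the known bounds.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Valuation class} & \textbf{Discrepancy} & \textbf{Cost} & \textbf{Reference}\\
\hline
Additive & $O(\sqrt n)$ & polynomial time & \cite{Ban10,LM15,MS22}\\
\hline
Arbitrary & $O(\sqrt{m\log n})$ & no queries & random coloring\\
\hline
Arbitrary & $O(\sqrt{n\log n})$ & $m^{O(n)}$ queries & \cite{DF25,HMMS26}\\
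\hline
Monotone submodular & $c\sqrt{m\log n}$ & $>2^{n^{1-7\eps}}$ queries & Theorem~\ref{thm:query}\\
\hline
Monotone & $n^{1/2+\gamma}$ & PPAD-hard & Theorem~\ref{thm:ppad}\\
\hline
\end{tabular}
\caption{The cost of reaching a given discrepancy, for a fixed prime power $k$ and marginals in $[-1,1]$.}
\label{tab}
\end{table}

\subsection{Overview of Our Approach}

\paragraph{Proof of Theorem~\ref{thm:query}:}
We hide an exponentially long list of random additive instances. On a set $S$, the valuations display the instance that follows the last one solved by $S$. An algorithm cannot solve an instance it has not seen, so it advances by one position per query. Hidden paths go back to Hirsch, Papadimitriou, and Vavasis~\cite{HPV89}, and our analysis of an algorithm's progress follows Nemirovski~\cite{Nem94}.

The difficulty is that marginals must be bounded. The display has to change gradually, and a set can be on the verge of solving far more than $n$ instances at once. We cannot display a successor for each of them. Our key step is a selection lemma showing that it suffices to display $O(\log n)$ instances, chosen smoothly from the part of the list where the transitions occur. The lemma uses dyadic intervals twice, in the spirit of conflict-free colorings of intervals~\cite{ELRS03} and of the iteration of Cole and Vishkin~\cite{CV86}.

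The resulting functions have small second differences. Adding a concave function of $|S|$, a standard device~\cite{NB05}, then makes them submodular. The second differences are small enough that this costs only a constant factor.

\paragraph{Proof of Theorem~\ref{thm:ppad}:}
A circuit cannot search an exponentially long list. Instead, we use polynomially many instances, of which any set solves only a few. The displayed instance is named by $O(\log n)$ successive outputs of a hard Brouwer function. We treat the instances solved by $S$ as experts that predict these outputs, aggregate them by multiplicative weights~\cite{LW94}, and use each prediction as the next input of the function. If $S$ solves the displayed instance, then some expert is accurate throughout. Some prediction must then be accurate too, and it is an approximate fixed point.

\subsection{Further Related Work}

For a divisible good, approximate consensus halving with $n$ cuts is PPA-complete~\cite{FG18}, and it stays hard with $n+n^{1-\delta}$ cuts~\cite{FHSZ23}. For non-additive valuations, Deligkas, Filos-Ratsikas, and Hollender~\cite{DFH22} prove query lower bounds with $n$ cuts, and Gao, Hollender, and Rubinstein~\cite{GHR25} prove hardness with any constant number of cuts. These results all limit the number of cuts, whereas a coloring may change color at every item. For additive valuations, it is NP-hard to distinguish discrepancy $0$ from $\Omega(\sqrt n)$~\cite{CNN11}, but that hardness lies below the bound guaranteed to be attainable.

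\section{Preliminaries}

Let $M$ be a set of $m$ items. The \emph{marginals} of a valuation $v:2^M\to\mathbb R$ are the numbers $v(S\cup\{g\})-v(S)$ with $g\notin S$. The valuation is \emph{monotone} if they are non-negative, and \emph{submodular} if they are non-increasing in $S$. A \emph{value query} specifies a set $S$ and returns the exact values of all $n$ valuations on $S$. Constants in $O(\cdot)$ may depend on $k$ and $\eps$.

Some of our functions are defined for all $z\in[0,1]^M$, and we write $F(S)$ for $F(\mathbf 1_S)$. The symbols $\partial$ and $\partial'$ denote partial derivatives with respect to the coordinates of two \emph{distinct} items. We also use the centered coordinates
\[
x_g=kz_g-1 .
\]
On a set we have $x_g\in\{-1,k-1\}$, and $x_g$ sums to zero over the classes of any $k$-coloring.

Finally, let $\rho(u)=6u^5-15u^4+10u^3$ on $[0,1]$, extended by $0$ on the left and by $1$ on the right. This function is non-decreasing and $C^2$, with $\rho'\le2$. Both of its derivatives vanish wherever $\rho$ does.

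\subsection{Multi-color Discrepancy}

The \emph{discrepancy} of a $k$-coloring $\chi$ with classes $S_1,\dots,S_k$, for a family $\mathcal V$ of valuations, is
\[
\disc(\mathcal V,k,\chi)=\max_{v\in\mathcal V}\ \max_{\ell,\ell'\in[k]}|v(S_\ell)-v(S_{\ell'})|.
\]
In a uniformly random coloring, all classes have the same expected value. McDiarmid's inequality~\cite{McD89} and a union bound then give discrepancy $O(\sqrt{m\log n})$ with high probability.

We use the multi-color form of the Beck--Fiala theorem~\cite{BF81,DS03}: if every item lies in at most $\Delta$ sets of a set system, then some $k$-coloring gives every color $|B|/k\pm O(\Delta)$ items of every set $B$.

\subsection{A Family Of Sign Vectors}

The next lemma supplies the factor $\sqrt{\log n}$. Its first half is a standard embedding of $\ell_2$ into $\ell_1$.

\begin{lemma}\label{lem:signs}
For $1\le J\le s$, there is a set $\mathcal A\subseteq\{\pm1\}^s$ with $|\mathcal A|\le 256\cdot2^Js$ such that, for all $y\in\mathbb R^s$,
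\[
\max_{a\in\mathcal A}\langle a,y\rangle\ge\tfrac16\sqrt{J/s}\,\|y\|_1 .
\]
\end{lemma}

\begin{proof}
Let $s'=\lceil s/J\rceil\le2s/J$, and draw $256s'$ independent uniform vectors $a_i\in\{\pm1\}^{s'}$. For a unit vector $y$, we have $\E\langle a_i,y\rangle^4\le3$, so $\E|\langle a_i,y\rangle|\ge1/\sqrt3$ by H\"older's inequality. By symmetrization and contraction~\cite{LT91},
\[
\E\sup_{\|y\|_2\le1}\Bigl(\E|\langle a_1,y\rangle|-\frac1{256s'}\sum_i|\langle a_i,y\rangle|\Bigr)\le\frac{2}{256s'}\,\E\Bigl\|\sum_ia_i\Bigr\|_2\le\frac18 .
\]
We may therefore fix the $a_i$ so that the average of $|\langle a_i,y\rangle|$ is at least $\|y\|_2/4$ for every $y\in\mathbb R^{s'}$.

Pad $y\in\mathbb R^s$ with zeros and split it into $y^1,\dots,y^J\in\mathbb R^{s'}$. Let $\mathcal A$ consist of the vectors $(\pm a_i,\dots,\pm a_i)$ for all $i$ and all choices of the $J$ signs, restricted to the first $s$ coordinates. Then
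\[
\max_{a\in\mathcal A}\langle a,y\rangle=\max_i\sum_{p=1}^J|\langle a_i,y^p\rangle|\ge\frac14\sum_{p=1}^J\|y^p\|_2\ge\frac{\|y\|_1}{4\sqrt{s'}}\ge\frac16\sqrt{J/s}\,\|y\|_1.\qedhere
\]
\end{proof}

\section{The Query Lower Bound}

In this section we prove Theorem~\ref{thm:query}. We first describe how a few functions can display one of many additive instances, and how smooth functions can be made submodular. We then prove the selection lemma and assemble the hard distribution.

A \emph{bank} consists of an index set $\mathcal J\subseteq\{0,1\}^\lambda$ and, for each $j\in\mathcal J$:
\begin{itemize}
\item a \emph{gate} $\Gamma_j:2^M\to[0,1]$, such that on each set at most one gate of the bank is positive;
\item \emph{forms} $Y_{j,1},\dots,Y_{j,r}$, each of the shape $\sum_ga_gx_g$ with $a_g\in\{-1,0,1\}$.
\end{itemize}
Given $K>0$, the \emph{outputs} of the bank are the $r+2\lambda$ functions
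\[
K\sum_{j\in\mathcal J}\Gamma_j\,\rho(Y_{j,i}/K)\quad(i\in[r]),
\qquad\qquad
K\sum_{j\in\mathcal J:\ j_i=e}\Gamma_j\quad(i\in[\lambda],\ e\in\{0,1\}).
\]
They take values in $[0,K]$. The bank \emph{rejects} $S$ if $\Gamma_j(S)=1$ and $Y_{j,i}(S)\ge K$ for some $j$ and $i$.

\begin{lemma}\label{lem:bank}
If a bank rejects the class $S_1$ of a $k$-coloring, then one of its outputs equals $K$ on $S_1$ and $0$ on another class.
\end{lemma}

\begin{proof}
Let $j$ and $i$ witness the rejection. Suppose that $\Gamma_j(S_\ell)=0$ for some $\ell$. Then either no gate is positive on $S_\ell$, or the index of the positive gate differs from $j$ in some bit. In both cases, an output of the second kind equals $K$ on $S_1$ and $0$ on $S_\ell$.

Otherwise, $\Gamma_j$ is the only positive gate on every class. Since $\sum_\ell Y_{j,i}(S_\ell)=0$, some class has $Y_{j,i}(S_\ell)\le0$. The $i$th output of the first kind equals $K$ on $S_1$ and $0$ on this class.
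\end{proof}

\begin{lemma}\label{lem:submodular}
Let $C\ge1$ and $0<2K<m/k$. There are $C'\ge1$, depending only on $C$, and a non-decreasing $5C'$-Lipschitz function $u$ with the following property. For every $C^2$ function $F:[0,1]^M\to[0,K]$ with $|\partial F|\le C$ and $|\partial\partial'F|\le C/K$, there is a monotone submodular valuation $v_F$ with marginals in $[0,1]$ such that
\[
6C'\,v_F(S)=u(|S|)+F(S)\qquad\text{whenever }\bigl||S|-m/k\bigr|\le K .
\]
\end{lemma}

\begin{proof}
Let $\tau=\sum_gz_g$, and set
\[
\widetilde F(z)=\rho\Bigl(2-\frac{\tau-m/k}K\Bigr)\,\rho\Bigl(2+\frac{\tau-m/k}K\Bigr)\,F(z).
\]
Then $\widetilde F=F$ when $|\tau-m/k|\le K$, and $\widetilde F=0$ when $|\tau-m/k|\ge2K$. By the product rule, $|\partial\widetilde F|\le C'$ and $|\partial\partial'\widetilde F|\le C'/K$ for some $C'=O(C)$.

Let $u(0)=0$. Let $u'$ equal $5C'$ up to $m/k-2K$, decrease with slope $-C'/K$ up to $m/k+2K$, and equal $C'$ afterwards. Define $v_F=(u(\tau)+\widetilde F)/(6C')$. Each partial derivative of $v_F$ lies in $[0,1]$ and is non-increasing in every other coordinate. Marginals are integrals of these derivatives along edges of the cube, so they lie in $[0,1]$ and are non-increasing in $S$.
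\end{proof}

We now turn to the selection lemma. The list has positions $0,\dots,N-1$, the last of which is blank, and $\beta_j\in[0,1]$ measures the extent to which instance $j$ is solved. The lemma opens a gate at an instance that is not fully solved, without opening any gate more than one position past the last $j$ with $\beta_j>0$.

\begin{lemma}\label{lem:selection}
Let $h\ge2$, $b=2^h-1$ and $N=2^b$. There are functions $\Gamma_{p,j}:[0,1]^{N-1}\to[0,1]$, for $p\in[3h+3]$ and $0\le j\le N-1$, such that for every $\beta=(\beta_0,\dots,\beta_{N-2})$:
\begin{enumerate}
\item[(a)] for each $p$, at most one $j$ has $\Gamma_{p,j}>0$;
\item[(b)] if $\Gamma_{p,j}>0$ and $j\ge1$, then $\beta_i>0$ for some $i\ge j-1$;
\item[(c)] $\Gamma_{p,j}=1$ for some $p$ and some $j$ such that $j=N-1$ or $\beta_j<1$;
\item[(d)] if $\beta_{N-2}=1$, then $\Gamma_{p,j}=0$ for all $p$ and all $j\le N-2$.
\end{enumerate}
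Moreover, suppose that the $\beta_i$ are $C^2$ functions of $z$ with $|\partial\beta_i|\le A$ and $|\partial\partial'\beta_i|\le B$. Then each $\Gamma_{p,j}$ is a $C^2$ function of $z$ with
\begin{equation}\label{eq:smooth}
|\partial\Gamma_{p,j}|=O(hA),\qquad|\partial\partial'\Gamma_{p,j}|=O\bigl(h(B+bA^2)\bigr),
\end{equation}
and these derivatives vanish wherever $\Gamma_{p,j}$ does.
\end{lemma}

\begin{proof}
A \emph{block of level $\ell$} is an integer interval $\{i2^\ell,\dots,(i+1)2^\ell-1\}$. A block $D$ of positive level has a left half $D^-$ and a right half $D^+$, and we set $\md(D)=\min D^+$. For a singleton, $\md(D)$ is its element. The \emph{hull} of a distribution on integers is the smallest interval containing its support.

\medskip\noindent\emph{Construction.}
Set $I_0=1$, $I_N=0$, and
\[
I_j=\Bigl(\sum_{i=j-1}^{N-2}\beta_i^b\Bigr)^{1/b}\qquad(1\le j\le N-1).
\]
The numbers $T_j=\rho(2I_j-1)$ are non-increasing, with $T_0=1$ and $T_N=0$. Hence $\mu(j)=T_j-T_{j+1}$ is a probability distribution on the positions $\{0,\dots,N-1\}$. For $0\le\ell\le b$, let
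\[
\alpha_\ell=\sum_{D\text{ of level }\ell}\rho(4\mu(D)-3),
\]
where $D$ ranges over blocks of positions, and set $\alpha_{-1}=0$. At most one term of this sum is non-zero, and a block is at least as heavy as its halves. So $\alpha_\ell$ is non-decreasing in $\ell$, with $\alpha_b=1$. Hence $\nu(\ell)=\alpha_\ell-\alpha_{\ell-1}$ is a probability distribution on the levels $\{0,\dots,2^h-1\}$. For a block $E\subseteq\{0,\dots,2^h-1\}$, let
\[
\omega_E=\rho(4\nu(E)-2)\,\rho(4h\,\nu(E^-))\,\rho(4h\,\nu(E^+)),
\]
where the last two factors are omitted if $E$ is a singleton.

A \emph{triple} consists of such a block $E$, a block $D$ of positions of level $\md(E)$, and one of the three operations $\min$, $\md$, $\max$. Its \emph{position} $j$ is the result of applying the operation to $D$. Its \emph{type} is the pair formed by the level of $E$ and the operation, so there are $3h+3$ types. Its \emph{weight} is
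\[
\omega_E\;\rho(4\mu(D)-2)\;\rho(4I_j-1).
\]
Let $\Gamma_{p,j}$ be the total weight of the triples of type $p$ and position $j$.

\medskip\noindent\emph{Properties (a), (b) and (d).}
A positive weight requires $\nu(E)>1/2$ and $\mu(D)>1/2$. Given the type, these conditions determine $E$ and then $D$. So at most one triple of each type has positive weight, which proves (a). A positive weight also requires $I_j>0$, which proves (b).

If $\beta_{N-2}=1$, then $\mu$ is concentrated on $N-1$ and $\nu$ is concentrated on $0$. Only $E=\{0\}$ and $D=\{N-1\}$ give a positive weight, which proves (d).

\medskip\noindent\emph{Property (c).}
Start with $E=\{0,\dots,2^h-1\}$. While $E$ has a half of $\nu$-mass less than $1/(4h)$, replace $E$ by the other half. There are at most $h$ steps, so the final block has $\nu(E)\ge3/4$. It is either a singleton, or both its halves have mass at least $1/(4h)$. Thus $\omega_E=1$, and $\ell=\md(E)$ lies in the hull of $\nu$. The latter means that $\alpha_\ell>0$ and $\alpha_{\ell-1}<1$.

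Since $\alpha_\ell>0$, some block $D$ of level $\ell$ has $\mu(D)>3/4$. We claim that one of $\min D$, $\md(D)$, $\max D$ lies in the hull of $\mu$. This is clear if $\ell=0$. If $\ell\ge1$, then $\alpha_{\ell-1}<1$ shows that neither half of $D$ has mass $1$. So the support of $\mu$, which meets $D$, either meets both halves of $D$ or contains a point outside $D$. In the first case $\md(D)$ is in the hull, and in the second case $\min D$ or $\max D$ is.

Let $j$ be this position. As it lies in the hull of $\mu$, we have $T_j>0$ and $T_{j+1}<1$. The first inequality gives $I_j>1/2$, so the triple has weight $1$. The second gives $I_{j+1}<1$, so $\beta_j<1$ if $j\le N-2$.

\medskip\noindent\emph{Derivatives.}
Fix $1\le j\le N-1$ and write $I=I_j$. It only appears through $\rho(2I-1)$ and $\rho(4I-1)$, so we may restrict to points where $I\ge1/4$. With $u_i=\beta_i/I$ and sums over $i\ge j-1$,
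\[
\partial I=\sum_iu_i^{b-1}\partial\beta_i,\qquad
\partial\partial'I=\sum_iu_i^{b-1}\partial\partial'\beta_i+\frac{b-1}I\Bigl(\sum_iu_i^{b-2}\,\partial\beta_i\,\partial'\beta_i-\partial I\,\partial'I\Bigr).
\]
Since $\sum_iu_i^b=1$, H\"older's inequality gives $\sum_iu_i^{b-1}\le N^{1/b}=2$ and $\sum_iu_i^{b-2}\le4$. Therefore $|\partial I|=O(A)$ and $|\partial\partial'I|=O(B+bA^2)$.

The same bounds hold for $T_j$, and for $\mu(D)$, which is a difference of two of the $T_j$. They hold for $\alpha_\ell$, because at each point at most one of its terms has non-zero derivatives. They hold for $\nu(E)$, which is a difference of two of the $\alpha_\ell$.

A weight is a product of at most five values of $\rho$, whose arguments are affine in these quantities with coefficients $O(h)$. Since $h\le b$, it satisfies \eqref{eq:smooth}. Where a weight vanishes, one of its factors vanishes to second order, and so does the weight. At most one triple of each type has positive weight, so the conclusions pass to $\Gamma_{p,j}$.
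\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $s$ be a prime in $[n^{1-6\eps},2n^{1-6\eps}]$, and set
\[
J=\lceil\eps\log_2n\rceil,\qquad t=\lceil n^{2\eps}\rceil,\qquad R=\lfloor m/s\rfloor,\qquad K=\sqrt{sRJ}/48 .
\]
Let $h$ be the least integer such that $b=2^h-1\ge n^{1-7\eps}+1$, and let $N=2^b$. For large $n$,
\[
t\le s,\qquad sR\ge m/2,\qquad K=\Theta(\sqrt{m\log n}),\qquad b/s=O(n^{-\eps}),\qquad t^2/R=O(n^{-2\eps}).
\]

\medskip\noindent\emph{The list.}
Let $d=\lceil\log_2m\rceil$. Choose $R$ distinct polynomials over $\mathbb F_s$ of degree at most $d$ with zero constant term. Adding all $s$ constants to them gives $sR$ polynomials, which we identify with $sR$ of the items. Fix $t$ distinct points of $\mathbb F_s$. The value at each point partitions these items into $s$ \emph{buckets} of size $R$. We obtain $t$ partitions and $ts$ buckets in all. Any two items share at most $d$ buckets, and $d/t=O(n^{-\eps})$.

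For $0\le j\le N-2$, draw $\sigma_j\in\{\pm1\}^M$ independently and uniformly. Let $\varphi(u)=u^2/(1+u^2)$, and for each bucket $U$ define
\[
y_{j,U}=\sum_{g\in U}\sigma_{j,g}x_g,\qquad
q_j=\frac1{ts}\sum_U\varphi\bigl(y_{j,U}/\sqrt R\bigr),\qquad
\beta_j=\rho(2-16q_j).
\]
Thus $\beta_j=1$ if $q_j\le1/16$, and $\beta_j=0$ if $q_j\ge1/8$.

Take $\mathcal A$ from Lemma~\ref{lem:signs}. The forms of position $j$ are $\langle a,(y_{j,U})_{U\in\Pi}\rangle$, where $a\in\mathcal A$ and $\Pi$ is one of the $t$ partitions. Suppose that $\beta_j(S)<1$. Then for some $\Pi$, the average of $\varphi(y_{j,U}/\sqrt R)$ over $U\in\Pi$ exceeds $1/16$. Since $\varphi(u)\le|u|/2$, we get $\sum_{U\in\Pi}|y_{j,U}|>s\sqrt R/8$. Lemma~\ref{lem:signs} then yields:
\begin{equation}\label{eq:large}
\text{if $\beta_j(S)<1$, some form of position $j$ is at least $K$ on $S$.}
\end{equation}

\medskip\noindent\emph{The valuations.}
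For each $p\in[3h+3]$, take the bank with indices $0,\dots,N-2$ written in binary, the gates $\Gamma_{p,j}(\beta)$ of Lemma~\ref{lem:selection}, and the forms above. These banks have $(3h+3)(t|\mathcal A|+2b)=O(n^{1-3\eps}\log n)$ outputs in total.

The first two derivatives of $\varphi$ are bounded. An item lies in at most $t$ buckets and two items share at most $d$, so
\[
|\partial q_j|=O\Bigl(\frac1{s\sqrt R}\Bigr)=O\Bigl(\frac1{\sqrt{sm}}\Bigr),\qquad
|\partial\partial'q_j|=O\Bigl(\frac d{tsR}\Bigr)=O\Bigl(\frac{n^{-\eps}}m\Bigr).
\]
The same bounds hold for $\beta_j$. By \eqref{eq:smooth},
\[
|\partial\Gamma_{p,j}|=O\Bigl(\frac{\log n}{\sqrt{sm}}\Bigr)=o(1/K),\qquad
|\partial\partial'\Gamma_{p,j}|=O\Bigl(\frac{n^{-\eps}\log n}m\Bigr)=o(1/K^2).
\]
At each point, at most one index contributes to an output $F$ or to its derivatives. Hence $|\partial F|=O(1)$ and $|\partial\partial'F|=O(1/K)$, uniformly over all choices of the signs.

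Let $\mathcal V$ consist of the valuations $v_F$ of Lemma~\ref{lem:submodular} for all outputs $F$, together with $v_0(S)=|S|$, repeated until there are $n$ valuations. We claim that
\begin{equation}\label{eq:reject}
\text{if some bank rejects $S_1$, then }\disc(\mathcal V,k,\chi)\ge K/(11C').
\end{equation}
Indeed, suppose the discrepancy is $\Delta<K/(11C')$. Because of $v_0$, the class sizes differ by at most $\Delta$, so they lie within $K$ of $m/k$. Lemma~\ref{lem:submodular} gives $|F(S_1)-F(S_\ell)|\le6C'\Delta+5C'\Delta<K$ for all $F$ and $\ell$, which contradicts Lemma~\ref{lem:bank}.

\medskip\noindent\emph{A good coloring exists.}
Split each bucket in two according to the signs $\sigma_{N-2}$. Apply the multi-color Beck--Fiala theorem to these sets together with $M$. Each item lies in at most $t+1$ of them, so every class has size $m/k\pm O(t)$ and satisfies $|y_{N-2,U}|=O(t)$ for all $U$. Recoloring $O(t)$ items makes the sizes differ by at most $1$ and preserves the bound $O(t)$.

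Every class now has $q_{N-2}=O(t^2/R)=o(1)$, and so $\beta_{N-2}=1$. By Lemma~\ref{lem:selection}(d), all outputs vanish on all classes. The value of a class then depends only on its size, and the discrepancy is at most $1$.

\medskip\noindent\emph{No good coloring is found.}
Fix a set $S$ and a position $j$. The variable $y_{j,U}(S)$ has variance at least $R$. Let $X$ be this variable divided by its standard deviation, so that $\E X^4\le3$. By the Cauchy--Schwarz inequality,
\[
1=(\E X^2)^2\le\E\varphi(X)\cdot\E[X^2(1+X^2)]\le4\,\E\varphi(X).
\]
Hence $\E\varphi(y_{j,U}/\sqrt R)\ge1/4$. The $s$ buckets of one partition give independent terms in $[0,1]$. Hoeffding's inequality and a union bound over the partitions yield
\begin{equation}\label{eq:hidden}
\Pr[\beta_j(S)>0]\le\Pr[q_j(S)<1/8]\le te^{-s/32}.
\end{equation}

Fix the random choices of an algorithm making $Q\le2^{n^{1-7\eps}}\le N/2$ queries, and treat the class $S_1$ of its answer as query $Q+1$. Consider a modified oracle that answers the $r$th query after replacing $\beta_j$ by $0$ for all $j\ge r-1$. By Lemma~\ref{lem:selection}(b), the positive gates then have positions at most $r-1$, so the answer depends only on the query and on $\sigma_0,\dots,\sigma_{r-1}$. By induction, the $r$th query to this oracle is independent of the $\sigma_j$ with $j\ge r-1$.

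By \eqref{eq:hidden}, the probability that for some $r$ the $r$th query has $\beta_j>0$ for some $j\ge r-1$ is at most
\[
N^2te^{-s/32}=4^bte^{-s/32}=o(1).
\]
Outside this event, the modified oracle gives the true answers, so the true run is identical. Moreover, all gates that are positive on $S_1$ have positions at most $Q<N-1$. By Lemma~\ref{lem:selection}(c) and \eqref{eq:large}, some bank rejects $S_1$. By \eqref{eq:reject}, the discrepancy is $\Omega(\sqrt{m\log n})$.
\end{proof}

\section{PPAD-hardness}

In this section we prove Theorem~\ref{thm:ppad}. We reuse banks and Lemma~\ref{lem:bank}, but all parameters are chosen anew. We write $\|\cdot\|$ for the Euclidean norm. The reduction starts from the following result.

\begin{theorem}[Rubinstein {\cite[Theorem 3.2]{Rub16}}]\label{thm:rub}
There is a constant $0<\eps_0<1$ such that the following problem is PPAD-hard. Given an arithmetic circuit computing a map $f:[0,1]^b\to[0,1]^b$ that is $(1/\eps_0)$-Lipschitz for $\|\cdot\|$, find $u$ with $\|f(u)-u\|\le\eps_0\sqrt b$.
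\end{theorem}

Fix such a map $f$, and let $L=1/\eps_0$, $\eps=\eps_0^2/4$ and $q=\lceil2/\sqrt\eps\rceil$. Let $R=O(b^4)$ be a power of two that exceeds $b^4$ and a large constant. Set
\[
d=4k^4R^2,\qquad T=\lceil(4/\eps)\ln(d+1)\rceil,\qquad P=T+1,\qquad s=R^C,\qquad K=\sqrt{sR}/2,
\]
where $C$ is a large odd constant fixed below. The elements of $W=\{0,\dots,q\}^T$ are called \emph{words}. Since $T=O(\log R)$, we may assume $|W|\le s$ and identify $W$ with a subset of the field $\mathbb F_s$.

Evaluating $f$ to inverse-polynomial precision gives a polynomial-time map $G$, with values on a fixed grid of $[0,1]^b$, such that $\|G(u)-f(u)\|\le1/(2s)$. Then
\begin{equation}\label{eq:G}
\|G(u)-G(u')\|\le L\|u-u'\|+1/s,
\end{equation}
and any $u$ with $\|G(u)-u\|^2\le\eps b$ solves the problem of Theorem~\ref{thm:rub}. We call such a point a \emph{solution}.

\paragraph{The additive instances:}
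There are $b$ groups of items. Each group has $s$ buckets of $R$ items, indexed by $i\in\mathbb F_s$. Let $H_R$ and $H_s$ be the Sylvester--Hadamard matrices of orders $R$ and $s$. For a word $w$, let $\eta_i(w)$ be the first $\log_2R$ bits of the product $iw\in\mathbb F_s$, in a fixed basis over $\mathbb F_2$.

For a group $a$, define $y_{a,w}\in\mathbb R^s$ by letting its $i$th entry be the inner product of row $\eta_i(w)$ of $H_R$ with the restriction of $x$ to bucket $i$. Set
\[
e_{a,w}=\|y_{a,w}\|^2/(sR),\qquad\beta_{a,w}=\min\{1,\max\{0,2-4e_{a,w}\}\}.
\]
The next lemma shows that a set solves few of these instances. Its proof is that of the leftover hash lemma~\cite{ILL89}.

\begin{lemma}\label{lem:few}
For every set and every group $a$, at most $d$ words have $\beta_{a,w}>0$.
\end{lemma}

\begin{proof}
Let $U$ be the set of these words, and suppose it is non-empty. Each of them has $e_{a,w}<1/2$. Let $\pi_i$ be the distribution of $\eta_i(w)$ for $w$ uniform in $U$, and let $\bar\pi$ be the uniform distribution on the $R$ rows. Two distinct words have the same image under $\eta_i$ for exactly a $1/R$ fraction of the $i$. Therefore $\E_i\|\pi_i-\bar\pi\|^2=\E_i\|\pi_i\|^2-1/R\le1/|U|$.

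Let $\xi_i(r)$ be the squared inner product of row $r$ of $H_R$ with $x$ on bucket $i$, divided by $R$. By orthogonality, $R\le\sum_r\xi_i(r)\le k^2R$. Hence $\langle\bar\pi,\xi_i\rangle\ge1$ and $\|\xi_i\|\le k^2R$, so
\[
\frac12>\E_{w\in U}\,e_{a,w}=\E_i\langle\pi_i,\xi_i\rangle\ge1-\frac{k^2R}{\sqrt{|U|}}.
\]
This gives $|U|<4k^4R^2=d$.
\end{proof}

\paragraph{The prediction process:}
Given a set $S$, assign to the word $w$ in group $a$ the initial weight $\beta_{a,w}(S)+1/|W|$. The total weight of each group lies in $[1,d+1]$. For $t=1,\dots,T$:
\begin{enumerate}
\item for each group $a$, let $c_t(a)$ be the weighted mean of $w_t/q$ over the words $w$;
\item let $\theta_t=G(c_t)$;
\item multiply the weight of $w$ in group $a$ by $1-\frac12(\theta_t(a)-w_t/q)^2$, which lies in $[1/2,1]$.
\end{enumerate}
There are polynomially many words, and all numbers are rationals of polynomial bit length. So the process runs in polynomial time.

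\begin{lemma}\label{lem:experts}
If none of $c_1,\dots,c_T$ is a solution, there is a group $a$ such that $\|y_{a,w}\|>K$ for every word $w$ with $\max_t|\theta_t(a)-w_t/q|\le1/q$.
\end{lemma}

\begin{proof}
We have $\sum_t\|\theta_t-c_t\|^2>\eps bT$, so some group satisfies $\sum_t(\theta_t(a)-c_t(a))^2>\eps T$. By Jensen's inequality, round $t$ multiplies the total weight of this group by at most $1-\frac12(\theta_t(a)-c_t(a))^2$. Its final total weight is thus less than $(d+1)e^{-\eps T/2}$.

A word as in the statement keeps at least a fraction $(1-1/(2q^2))^T\ge e^{-\eps T/4}$ of its weight. Hence $\beta_{a,w}<(d+1)e^{-\eps T/4}\le1$. This means $e_{a,w}>1/4$, that is, $\|y_{a,w}\|>K$.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a constant $C_0$, independent of $C$, such that the processes of two sets differing in one item satisfy $\sum_t\|\theta_t-\theta_t'\|\le R^{C_0}/s$.
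\end{lemma}

\begin{proof}
The item changes one entry of $y_{a,w}$ by $k$, in a single group $a$, and all entries are at most $kR$ in absolute value. So each $\beta_{a,w}$ of this group changes by $O(1/s)$. By Lemma~\ref{lem:few}, the initial weights change by $O(d/s)$ in total.

We compare $c_t$ and $c_t'$ in two steps. First change the initial weights, keeping $\theta_1,\dots,\theta_{t-1}$ fixed. The total weight of a group never falls below $2^{-T}$, so one coordinate of $c_t$ moves by at most $\delta=O(2^Td/s)$, and the others do not move.

Next change $\theta_1,\dots,\theta_{t-1}$. The logarithm of each factor in step~3 is $2$-Lipschitz in $\theta_t(a)$. So the log-weights of group $a$ change by at most $\tau_a=2\sum_{r<t}|\theta_r(a)-\theta_r'(a)|$. Along a linear interpolation of the log-weights, the derivative of the mean is the covariance of a variable in $[0,1]$ with a variable in $[-\tau_a,\tau_a]$. Hence the mean moves by at most $\tau_a$. Altogether,
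\[
\|c_t-c_t'\|\le\delta+2\sum_{r<t}\|\theta_r-\theta_r'\|.
\]
Let $A_t=\delta+1/s+2\sum_{r\le t}\|\theta_r-\theta_r'\|$. By \eqref{eq:G}, $A_t\le(1+2L)A_{t-1}$. Thus $A_T\le(1+2L)^T(\delta+1/s)$, and the lemma follows from $T=O(\log R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppad}]
For each group $a$ and each $p\in\{0,\dots,P-1\}$, we define a bank indexed by the words. The forms of $w$ are the $2s$ entries of $H_sy_{a,w}$ and $-H_sy_{a,w}$. On a set $S$, the \emph{selected} word is given by $w_t=\lfloor q\theta_t(a)+p/P\rfloor$. Its gate is
\[
\min\Bigl\{1,\ 2P\min_t\dist\bigl(q\theta_t(a)+p/P,\ \mathbb Z\bigr)\Bigr\},
\]
and all other gates are $0$.

\medskip\noindent\emph{Rejection.}
Suppose that no $c_t$ is a solution, and take the group $a$ of Lemma~\ref{lem:experts}. For each $t$, at most one $p$ brings $q\theta_t(a)+p/P$ within distance less than $1/(2P)$ of an integer. Since $P>T$, some bank of this group has a gate equal to $1$. Its selected word satisfies $\|y_{a,w}\|>K$. As $\|H_sy_{a,w}\|^2=s\|y_{a,w}\|^2$, one of its forms is at least $K$. So this bank rejects $S$.

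\medskip\noindent\emph{Marginals.}
Change one item, and let $\Theta=R^{C_0}/s$. If the selected word of a bank stays the same, its gate changes by at most $2Pq\Theta$ by Lemma~\ref{lem:stable}, and its forms change by at most $k$. If the selected word changes, then some $q\theta_t(a)+p/P$ crosses an integer, so the old and the new gate are both at most $2Pq\Theta$. In both cases, every output changes by at most
\[
2k+2PqK\Theta=2k+PqR^{C_0+1/2}/\sqrt s .
\]
For $C\ge2C_0+3$ and large $R$, this is at most $\kappa=2k+1$.

\medskip\noindent\emph{The reduction.}
For each output $F$, include the valuation $(F(S)-F(\emptyset)+\kappa|S|)/(2\kappa)$, and also include $v_0(S)=|S|$. These valuations have marginals in $[0,1]$, and their circuits can be built in polynomial time. Their number is
\[
n=bP(2s+2\log_2s)+1\le s\sqrt R\le R^{C+1}.
\]
Let $\gamma=1/(5C+5)$. For large $R$, we have $K\ge\sqrt n\,R^{1/4}/2>3\kappa\,n^{1/2+\gamma}$.

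Consider a coloring of discrepancy $\Delta\le n^{1/2+\gamma}$. Every output satisfies $|F(S_1)-F(S_\ell)|\le2\kappa\Delta+\kappa\Delta<K$ for all $\ell$. By Lemma~\ref{lem:bank}, no bank rejects $S_1$. Hence one of the points $c_1,\dots,c_T$ computed from $S_1$ is a solution, and we can find it in polynomial time.
\end{proof}

\section{Fair Consensus Halving}

A split $(S_1,S_2)$ is a \emph{consensus halving up to $r$ goods} if, for every agent and each side, removing at most $r$ goods from that side makes it worth no more than the other. It is a split \emph{up to $r$ transfers} if, for every agent, moving at most $r$ goods between the sides makes the poorer side at least as valuable as the richer one. When each agent belongs to one of two groups and group $\ell$ receives $S_\ell$, the split is \emph{envy-free up to $r$ goods} if every agent's envy disappears after at most $r$ goods are removed from the other group's side. For monotone valuations, all three exist with $r=O(\sqrt{n\log n})$~\cite{HMMS26,DF25}.

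\begin{proof}[Proof of Corollary~\ref{cor:halving}]
Use the instances of Theorems~\ref{thm:query} and~\ref{thm:ppad} with $k=2$, whose marginals lie in $[0,1]$. Removing a good changes $v(S_1)-v(S_2)$ by at most $1$, and transferring one changes it by at most $2$. So a consensus halving up to $r$ goods has discrepancy at most $r$, and a split up to $r$ transfers has discrepancy at most $2r$. For envy-freeness, give each group one agent for each valuation. A split that is envy-free up to $r$ goods is then a consensus halving up to $r$ goods. The corollary follows after halving $c$ and $\gamma$.
\end{proof}

\section{Conclusion}

We showed that, with subexponentially many value queries, a random coloring is optimal up to a constant factor for non-additive discrepancy, even for monotone submodular valuations. Our bounds concern computation only, and they do not change the known existence guarantees.

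The result for circuits is weaker than the query bound in two ways: it reaches only discrepancy $n^{1/2+\gamma}$, and its valuations need not be submodular. It also gives hardness for PPAD, whereas the Borsuk--Ulam argument suggests PPA. We leave these three gaps open.

Finally, efficient algorithms exist for additive valuations and for sparse coverage functions, but not for all submodular ones. It would be interesting to know on which side matroid rank functions, general coverage functions, and gross substitutes fall.

\end{document}
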